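\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\fH}{\mathfrak H}
\newcommand{\sW}{\mathsf W}
\newcommand{\1}{\mathds 1}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}

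\title{Linear Light Cones for Dissipative Bosonic Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Lieb--Robinson bound in operator norm, with finite velocity and exponential tails, for lattice bosons with on-site $\ell$-photon loss, for every $\ell\ge2$ and in every dimension. No condition is placed on the initial state. The bound holds for all finite-range polynomial Hamiltonians of degree at most $2\ell-2$, together with density interactions of degree at most $2\ell$ and lower-order noise. It covers the Bose--Hubbard model with two-body loss and arrays of two-photon cat qubits, where state-independent locality was open. For $\ell\ge3$ it replaces the known almost-linear light cone by a linear one. The degree $2\ell-2$ is optimal: a nearest-neighbour chain of degree $2\ell-1$ is Sobolev regularizing uniformly in its length, yet transmits a bit over any distance in an arbitrarily short time. The main tool is a semiclassical approximation of the field operators whose error is bounded uniformly over all input states.
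\end{abstract}

\tableofcontents

\section{Introduction}

A quantum lattice system coupled to a memoryless environment evolves under a quantum Markov semigroup (QMS) $T_t=e^{t\cL}$. Its generator is a sum of local commutators $-i[H,\cdot]$ and local dissipators
\[
\cL[L](\rho)=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}.
\]
When these terms are bounded and have finite range, the Heisenberg evolution $\tau_t=T_t^*$ satisfies the Lieb--Robinson bound
\begin{equation}\label{eq:LR}
\|[\tau_t(A),B]\|\le C\min\{|X|,|Y|\}\,\|A\|\|B\|\,e^{-\mu(\dist(X,Y)-vt)}
\end{equation}
for observables $A$ and $B$ supported in $X$ and $Y$, uniformly in the volume \cite{LR,Poulin,NVZ,BK}. The strength of \eqref{eq:LR} lies in three features: it applies to all states, the velocity $v$ is finite, and the tails are exponential.

For bosons the local terms are unbounded, and \eqref{eq:LR} already fails for free hopping. Indeed, a tiny fraction of a sufficiently large number of particles can be detected at any distance (see \cite{LM}, and \cite{EG} for other obstructions). Bounds for closed bosonic systems therefore restrict the observables \cite{NRSS} or the states \cite{KS,YL,FLS,KVS,EL}. For the Bose--Hubbard model at bounded density in dimension $D$, for example, the light cone obtained in \cite{KVS,EL} has radius $t^D$ up to logarithms.

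Multiphoton loss offers a way to remove such restrictions. It was used to control moments in \cite{GMR} and information propagation in \cite{MBCWR}. Costa Rico, Gondolf and M\"obus \cite{CGM} then showed that $\ell$-photon loss $\cL[a_x^\ell]$ causes \emph{instantaneous Sobolev regularization}: for every state $\rho$, uniformly in the volume,
\begin{equation}\label{eq:intro-reg}
\tr[(N_x+\1)^kT_t\rho]\le C_k\,t^{-k/(\ell-1)},\qquad 0<t\le1.
\end{equation}
They singled out as a central problem whether this effect leads to better Lieb--Robinson bounds. Lemm and M\"obus \cite{LM} gave a first answer. For the Bose--Hubbard model with $\ell\ge3$, they approximated $\tau_t(A)$ in operator norm by the evolution in a buffer of radius $r$, with error
\[
C|X|(1+t)\|A\|\exp\bigl[-c\log^2\bigl(2+r/(1+t)\bigr)\bigr].
\]
This gives a light cone $r\sim t^{1+\varepsilon}$ for every $\varepsilon>0$. They also treated quartic interactions with four-photon loss. The case $\ell=2$ was left open, for the following reason.

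\begin{ex}[Two-photon loss]\label{ex:two}
The dissipator $\cL[a_x^2]$ models inelastic collisions in optical lattices \cite{GR}, and its shifted version stabilizes cat qubits \cite{Mirrahimi}. By \eqref{eq:intro-reg}, a hopping term $a_x^\dagger a_y$ has effective strength $1/t$ at time $t$, which is not integrable at zero. The same divergence occurs for every $\ell$ at interaction degree $2\ell-2$.
\end{ex}

We prove the full bound \eqref{eq:LR} for every $\ell\ge2$, up to and including this critical degree (Theorem~\ref{thm:main}). Density interactions such as Kerr and cross-Kerr terms may even have degree $2\ell$. We also show that the critical degree is the exact threshold. At degree $2\ell-1$, the estimate \eqref{eq:intro-reg} still holds, but the left side of \eqref{eq:LR} need not decay with the distance at all (Theorem~\ref{thm:signal}). Thus Sobolev regularization alone does not imply state-independent locality.

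The proof of \eqref{eq:LR} has two parts, and neither truncates the interaction. The first is a propagation bound in a norm weighted by a local moment of high order $k$. The loss damps this moment at a rate proportional to $k$, which makes the critical interaction a perturbation of relative size $1/k$. The second part handles an initial layer $[0,s]$, in which the occupation numbers are arbitrarily large. We show that, in a dilation of the dynamics, each field operator stays within distance $O(1)$ of an explicit bounded local operator, whatever the input. It follows that the divergent effect of an interaction term in the initial layer is reproduced by a local channel applied at time zero, up to an error that is a positive power of $s$. Choosing $s$ exponentially small in the distance from the light cone joins the two parts.

Several ingredients have well-known antecedents. We take the exponentially concentrated moments and the generation theory from \cite{CGM}. Single-site oscillations are a standard tool for interacting particle systems \cite{Liggett}, and forward-in-time Duhamel expansions were recently used for Lieb--Robinson bounds in \cite{RWW}. Our weighted norm is modelled on maximal regularity in real interpolation spaces \cite{DPG}. The dilation is the linear stochastic Schr\"odinger equation \cite{Holevo,MR}. The field estimate is in the spirit of Hepp's classical limit \cite{Hepp}, and the counterexample uses a positive commutator argument in the manner of Kato \cite{Kato}.

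Section~\ref{sec:prelim} fixes the class of generators. The Lieb--Robinson bound is proved in Section~\ref{sec:main} and its optimality in Section~\ref{sec:signal}. Section~\ref{sec:appl} treats concrete models and the infinite lattice. Direct computations are deferred to Appendices~\ref{app:dil}--\ref{app:F}.

\section{Preliminaries}\label{sec:prelim}

Let $V\subset\mathbb Z^D$ be finite, $\dist(x,y)=\sum_i|x_i-y_i|$, and $Y[r]=\{x\in V:\dist(x,Y)\le r\}$. We write $z[r]$ for $\{z\}[r]$. The Fock space $\cH=\cH_V$ has the basis $\ket n$, $n\in\mathbb N_0^V$, and carries the operators $a_x$, $a_x^\dagger$ and $N_x=a_x^\dagger a_x$. The span of the basis vectors is $\cH_f$, and the span of the matrix units in the trace class $\cT_1$ is $\cT_f$. With $S=\1+\sum_xN_x$, let $\cH_\infty$ be the common domain of all powers of $S$. Let $W^{\infty,1}$ consist of those $\rho$ for which $S^k\rho S^k$ is trace class for all $k$. The formal trace dual of $\cL$ is $\cL^*$. We call $a_x$ and $a_x^\dagger$ \emph{letters}, and a product of $r$ letters a \emph{word} of length $r$.

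Fix integers $R,J\ge1$ and $\ell\ge2$, and a number $\Lambda\ge1$. Throughout,
\[
\delta=\ell-1,\qquad \lambda_t=\max\{1,t^{-1/(2\delta)}\}.
\]

\begin{assum}[Local polynomial generator with $\ell$-photon loss]\label{as:gen}
On $\cT_f$, we have $\cL=\cL_0+\sum_{z\in V}\cK_z$ with
\[
\cL_0=-i[h(N),\cdot]+\sum_{x\in V}\bigl(\eta_x\cL[a_x^\ell]+\kappa_x\cL[N_x]\bigr),\qquad
\cK_z=-i[H_z,\cdot]+\sum_{j=1}^J\cL[L_{z,j}],
\]
where $\Lambda^{-1}\le\eta_x\le\Lambda$ and $0\le\kappa_x\le\Lambda$. Here $h=\sum_zh_z$, and $h_z$ is a real polynomial in $(n_y)_{y\in z[R]}$. The operators $H_z=H_z^\dagger$ and $L_{z,j}$ are polynomials in the letters on $z[R]$, with normal-ordered coefficients bounded by $\Lambda$, and
\[
\deg H_z\le2\ell-1,\qquad\deg L_{z,j}\le\ell-1.
\]
\end{assum}

\begin{assum}[Critical degree]\label{as:crit}
For every $z$, we have $\deg H_z\le2\ell-2$. The polynomial $h_z$ has degree at most $\ell$ in the variables $n_y$, and its coefficients are bounded by $\Lambda_h$.
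\end{assum}

Both assumptions are preserved when terms $h_z$ or $\cK_z$ are deleted. Constants $C$ depend only on $D,R,J,\ell,\Lambda$, and on $\Lambda_h$ wherever the bound on $h$ is used. Dependence on a moment order $k$ is displayed until $k$ is fixed in Proposition~\ref{prop:weighted}.

Let $Z$ be a set of boundedly many sites and $\langle n\rangle_Z=1+\max_{y\in Z}n_y$. An operator \emph{has order $p$ on $Z$} if it is a sum of boundedly many shifts
\[
\ket n\mapsto c(n)\ket{n+m},\qquad m\in\mathbb Z^V,\quad\textstyle\sum_y|m_y|\le C,\quad |c(n)|\le C\langle n\rangle_Z^{p/2}.
\]
Letters on $Z$ have order $1$. Since $\langle n+m\rangle_Z$ and $\langle n\rangle_Z$ are comparable, orders add under products and are preserved by adjoints. For the same reason, an operator $P$ of order $p$ satisfies
\begin{equation}\label{eq:order}
\|P\psi\|\le C\|\langle N\rangle_Z^{p/2}\psi\|,\qquad
|\langle\psi,P\psi\rangle|\le C\langle\psi,\langle N\rangle_Z^{p/2}\psi\rangle .
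\end{equation}

For integers $k\ge1$ we use a shifted version of the concentrated weights of \cite{CGM},
\[
M_{x,k}=\sum_{y\in V}e^{-\dist(x,y)}(N_y+k)^k\ \ge\ \1 .
\]
The shift by $k$ ensures that adding a photon increases the weight by a factor of at most $e$.

\begin{lem}[Moment inequality]\label{lem:moment}
Under Assumption~\ref{as:gen} there are $c_0>0$, independent of $k$, and $\omega_k>0$ such that, as forms on $\cH_f$,
\begin{equation}\label{eq:drift}
\cL^*(M_{x,k})\le-c_0k\,M_{x,k}^{1+\delta/k}+\omega_k .
\end{equation}
The same holds with $N_y+1$ in place of $N_y+k$. The constants do not depend on $V$, $x$ or $h$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:dil}.
\end{proof}

We quote the following result \cite[Cor.~3.8 and Lem.~D.2]{CGM}. Suppose a polynomial Lindblad operator satisfies $\cL^*(M)\le C_kM$ on $\cH_f$ for $M=\sum_ye^{-\dist(x,y)}(N_y+1)^k$ and all integers $k\ge1$. Then the closure of $(\cL,\cT_f)$ generates a QMS $T_t$. The space $W^{\infty,1}$ is invariant, and orbits in it are continuous in every weighted trace norm. Moreover, $W^{\infty,1}$ lies in the domain of the generator, which acts there by the polynomial expression.

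By Lemma~\ref{lem:moment}, this applies under Assumption~\ref{as:gen}. For two such generators we obtain Duhamel's formula
\begin{equation}\label{eq:duhamel}
T_t\rho-T_t'\rho=\int_0^tT_{t-u}(\cL-\cL')T_u'\rho\,du,\qquad\rho\in W^{\infty,1}.
\end{equation}

We next dilate $T_t$. Let $H$ be the total Hamiltonian, list all jump operators (including their rates) as $L_j$, and put $G=-iH-\frac12\sum_jL_j^\dagger L_j$. Let $w_j$ be independent real Brownian motions on a probability space $\Omega$, and let $\fH=L^2(\Omega;\cH)$. Operators on $\cH$ act on $\fH$ pointwise. An adapted process $\Psi_t$ is \emph{regular} if $t\mapsto S^k\Psi_t$ is continuous in $\fH$ for every $k$.

\begin{lem}[Dilation]\label{lem:dil}
Under Assumption~\ref{as:gen}, for $\psi\in\cH_\infty$ the equation
\begin{equation}\label{eq:sse}
d\Psi_t=G\Psi_t\,dt+\sum_jL_j\Psi_t\,dw_j,\qquad\Psi_0=\psi,
\end{equation}
has a unique regular solution $\Gamma_t\psi$. The map $\Gamma_t$ extends to an isometry $\cH\to\fH$, and
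\begin{equation}\label{eq:unravel}
T_t(\ketbra\psi\phi)=\mathbb E\,\ketbra{\Gamma_t\psi}{\Gamma_t\phi}.
\end{equation}
Let $B_u\ket n=c_u(n)\ket{n+m}$ for $0\le u\le t$, where $c_u(n)$ is $C^1$ in $u$, and $c_u$ and $\partial_uc_u$ are bounded by a fixed polynomial in $n$. Then
\begin{equation}\label{eq:stability}
\|B_t\Gamma_t\psi-\Gamma_tB_0\psi\|\le2\int_0^t\|(\partial_uB_u+\cL^*(B_u))\Gamma_u\psi\|\,du
+\Bigl(\int_0^t\sum_j\|[B_u,L_j]\Gamma_u\psi\|^2du\Bigr)^{1/2}.
\end{equation}
\end{lem}
\begin{proof}
See Appendix~\ref{app:dil}.
\end{proof}

For a unit vector $\psi\in\cH_\infty$, put $E_\psi(t)=\langle\Gamma_t\psi,M_{x,k}\Gamma_t\psi\rangle$. It\^o's formula, \eqref{eq:drift} and Jensen's inequality give
\begin{equation}\label{eq:ode}
E_\psi'(t)\le-c_0k\,E_\psi(t)^{1+\delta/k}+\omega_k .
\end{equation}
Scalar comparison, as in \cite[Lem.~3.1]{CGM}, yields $E_\psi(t)\le(c_0\delta t)^{-k/\delta}+C_k$. By H\"older's inequality and \eqref{eq:order}, Sobolev regularization therefore takes the form
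\begin{equation}\label{eq:reg}
E_\psi(t)\le C_k\lambda_t^{2k},\qquad \|P\Gamma_t\|\le C_p\lambda_t^{p}\quad\text{if $P$ has order $p\ge0$}.
\end{equation}
Since $\|\mathbb E\ketbra\Psi\Phi\|_1\le\|\Psi\|\|\Phi\|$, it follows that $T_t\cT_1\subset W^{\infty,1}$ for $t>0$.

Finally, let $\cE_x(A)=\1_x\otimes\bra0A\ket0_x$ be the dual of the channel that resets the site $x$ to the vacuum. Put $\cE_Y=\prod_{y\in Y}\cE_y$ and $\nabla_x=\id-\cE_x$. An operator acts trivially on $x$ exactly when $\nabla_x$ annihilates it. For $Y=\{y_1,y_2,\dots\}$,
\begin{equation}\label{eq:telescope}
\id-\cE_Y=\sum_i\cE_{y_1}\cdots\cE_{y_{i-1}}\nabla_{y_i}.
\end{equation}

\section{Lieb--Robinson bounds in operator norm}\label{sec:main}

This section proves the following theorem.

\begin{thm}[Linear light cone for all states]\label{thm:main}
Let $\cL$ satisfy Assumptions~\ref{as:gen} and~\ref{as:crit}. There are $\mu,v>0$, depending only on $D,R,J,\ell,\Lambda$, and a constant $C$, depending also on $\Lambda_h$, such that the following statements hold for every $t\ge0$ and every bounded $A$ supported in $X\subset V$.
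\begin{enumerate}
\item[(i)] The bound \eqref{eq:LR} holds for every bounded $B$ supported in $Y\subset V$.
\item[(ii)] Let $\cL'$ satisfy the same assumptions on a volume $V'\supset X$. Suppose that $V$ and $V'$ contain the same sites within distance $r$ of $X$, and that $\eta_z,\kappa_z,h_z,\cK_z$ coincide at these sites. Then, on $\cH_{V\cup V'}$,
\[
\|\tau_t(A)-\tau_t'(A)\|\le C|X|\,\|A\|\,e^{-\mu(r-vt)}.
\]
\end{enumerate}
If all generators involved satisfy $\deg H_z\le2\ell-3$ and $\deg L_{z,j}\le\ell-2$, then the $h_z$ may be arbitrary real polynomials, and $C$ does not depend on them.
\end{thm}

We refer to the situation in the last sentence as the \emph{subcritical case}.

\subsection{Exact decoupling}

The generator $\cL_0$ couples different sites, but it carries information over a distance of at most $2R$. For $Y\subset V$, let $\cL^{V\setminus Y}$ be the generator on $V\setminus Y$ that keeps the loss and dephasing at sites outside $Y$, together with the terms $h_z,\cK_z$ for which $z[R]\cap Y=\emptyset$.

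\begin{lem}\label{lem:decouple}
Under Assumption~\ref{as:gen}, suppose that each $z$ with $\cK_z\ne0$ satisfies $z[R]\subset Y$ or $\dist(z,Y)>3R$. If $A$ acts trivially on $Y[2R]$, then $\tau_t(A)=\tau_t^{V\setminus Y}(A)\otimes\1_Y$.
\end{lem}
\begin{proof}
Let $\cD$ be complete dephasing in the Fock basis on $Y[2R]\setminus Y$, that is, the average over phase rotations at these sites. Every term of $\cL^{V\setminus Y}$ commutes with the rotations, because the nonzero $\cK_z$ among them are supported outside $Y[2R]$. Hence $\cD$ commutes with $\cL^{V\setminus Y}$.

All other terms of $\cL$ are annihilated by $\Pi=\cD\circ\tr_Y$. This is clear for terms supported in $Y$. A term $h_z$ whose ball meets $Y$ is a function of the occupations in $Y[2R]$. Since $\Pi$ only retains matrix entries $\ketbra n{n'}$ with $n=n'$ on $Y[2R]$, we have $\Pi[h_z,\cdot]=0$.

Thus $\Pi\cL=\cL^{V\setminus Y}\Pi$ on the core $\cT_f$, and so $\Pi T_t=T_t^{V\setminus Y}\Pi=\cD T_t^{V\setminus Y}\tr_Y$. Taking duals and using that $A$ is invariant under the dephasing proves the claim.
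\end{proof}

\subsection{Propagation in weighted norms}

In this subsection we use only Assumption~\ref{as:gen} and $\deg H_z\le2\delta$. Then $\cK_z(\rho)$ is a linear combination of boundedly many terms
\begin{equation}\label{eq:words}
P'\rho P^\dagger,\qquad P,P'\text{ words on $z[R]$ of total length at most $2\delta$},
\end{equation}
with bounded coefficients. Moreover, $\tr_{z[R]}\cK_z(\rho)=0$ for $\rho\in W^{\infty,1}$.

Let $k\ge4\delta$, write $M_x=M_{x,k}$, and let $Q_x(E)$ be the spectral projection of $M_x$ for $[0,E]$. For bounded $B$, define
\[
\|B\|_x=\sup_{E,E'\ge1}(EE')^{-1/8}\,\|Q_x(E)BQ_x(E')\|\ \le\ \|B\|.
\]

\begin{lem}\label{lem:norm}
The following estimates hold with $C$ independent of $k$.
\begin{enumerate}
\item[(a)] $\|(\id-\cE_Y)B\|_x\le\sum_{y\in Y}e^{\dist(x,y)/4}\|\nabla_yB\|_y$.
\item[(b)] Let $\Phi,\Psi\in\fH$ be unit vectors with all moments finite, and let $P,P'$ be words on $x[4R]$ of lengths $r,r'\le2\delta$. Then
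\[
|\langle P\Phi,BP'\Psi\rangle|\le C\|B\|_x\,\langle\Phi,M_x\Phi\rangle^{\frac18+\frac r{2k}}\,\langle\Psi,M_x\Psi\rangle^{\frac18+\frac{r'}{2k}} .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) Since $M_y\le e^{\dist(x,y)}M_x$ and these operators commute, $\|B\|_x\le e^{\dist(x,y)/4}\|B\|_y$. The operator $Q_x(E)\cE_y(B)Q_x(E')$ is block diagonal in $n_y$. As $M_x$ increases with $n_y$, each block is a compression of the block $n_y=0$. That block is a compression of $Q_x(E)BQ_x(E')$. Hence $\cE_y$ is a contraction for $\|\cdot\|_x$, and \eqref{eq:telescope} gives (a).

(b) Let $\pi_j$ be the spectral projection of $M_x$ for $[2^j,2^{j+1})$, and put $[\Psi]=\sum_{j\ge0}2^{(j+1)/8}\|\pi_j\Psi\|$. Then $|\langle\Phi,B\Psi\rangle|\le\|B\|_x[\Phi][\Psi]$ for arbitrary vectors. We have $\|\pi_j\Psi\|\le\min\{\|\Psi\|,2^{-j/4}\|M_x^{1/4}\Psi\|\}$. Splitting the sum where these two bounds cross gives
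\[
[\Psi]\le C\|\Psi\|^{1/2}\|M_x^{1/4}\Psi\|^{1/2}.
\]
A letter at $y\in x[4R]$ increases $M_x$ by a factor of at most $(1+1/k)^k\le e$. Its amplitude is at most $\sqrt{n_y+1}\le e^{2R}M_x(n)^{1/(2k)}$. For a unit vector $\Psi$ and $\theta\in\{0,\frac14\}$, it follows that
\[
\|M_x^\theta P\Psi\|\le C\|M_x^{\theta+r/(2k)}\Psi\|\le C\langle\Psi,M_x\Psi\rangle^{\theta+r/(2k)}.
\]
The last step is Jensen's inequality, which applies since $\theta+r/(2k)\le\frac12$. Therefore $[P\Psi]\le C\langle\Psi,M_x\Psi\rangle^{1/8+r/(2k)}$, which proves (b).
\end{proof}

\begin{prop}[Weighted propagation bound]\label{prop:weighted}
There are $k\ge4\delta$ and $\omega>0$, depending only on $D,R,J,\ell,\Lambda$, such that for bounded $A$ supported in $X$,
\[
\|\nabla_x\tau_t(A)\|_x\le2e^{2R}\|A\|\,e^{\omega t-\dist(x,X)},\qquad x\in V,\ t\ge0 .
\]
\end{prop}
\begin{proof}
For the moment let $k\ge4\delta$ be arbitrary. Put $\omega=\omega_k/4$ and
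\[
F_x=\sup_{t\ge0}e^{-\omega t}\|\nabla_x\tau_t(A)\|_x\le2\|A\|.
\]
Fix $x$ with $\dist(x,X)>2R$, and let $\cL'=\cL-\sum_{z\in x[3R]}\cK_z$. Lemma~\ref{lem:decouple} with $Y=\{x\}$ gives $\nabla_x\tau_t'(A)=0$. Hence
\[
\|\nabla_x\tau_t(A)\|_x\le2\|\tau_t(A)-\tau'_t(A)\|_x.
\]

Let $\phi$ and $\psi$ be unit vectors in the ranges of $Q_x(E)$ and $Q_x(E')$. They belong to $\cH_f$. Let $E_\phi(u)$ and $E_\psi(u)$ be their moments under the primed dynamics, and put $p(u)=(E_\phi(u)E_\psi(u))^{1/8}$. By \eqref{eq:duhamel} and $\tr_{z[R]}\cK_z=0$,
\[
\langle\phi,(\tau_t(A)-\tau'_t(A))\psi\rangle
=\sum_{z\in x[3R]}\int_0^t\tr\Bigl[(\id-\cE_{z[R]})(\tau_{t-u}(A))\;\cK_zT'_u(\ketbra\psi\phi)\Bigr]du .
\]
Insert \eqref{eq:unravel} and \eqref{eq:words}, and apply both parts of Lemma~\ref{lem:norm}. The modulus of the right side is then at most
\begin{equation}\label{eq:volterra}
Ce^{\omega t}\Bigl(\max_{y\in x[4R]}F_y\Bigr)\int_0^te^{-\omega u}p(u)\bigl(E_\phi(u)^{\delta/k}+E_\psi(u)^{\delta/k}\bigr)du,
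\end{equation}
with $C$ independent of $k$. By \eqref{eq:ode} and $E_\phi,E_\psi\ge1$,
\[
\frac d{du}\bigl(e^{-\omega u}p(u)\bigr)\le-\frac{c_0k}8\,e^{-\omega u}p(u)\bigl(E_\phi(u)^{\delta/k}+E_\psi(u)^{\delta/k}\bigr).
\]
The integral in \eqref{eq:volterra} is therefore at most $8p(0)/(c_0k)\le8(EE')^{1/8}/(c_0k)$. We have shown that
\[
F_x\le\frac{C'}{k}\max_{y\in x[4R]}F_y\qquad\text{if }\dist(x,X)>2R,
\]
with $C'$ independent of $k$. Now fix $k\ge\max\{4\delta,2e^{4R}C'\}$, and let $F=\max_xe^{\dist(x,X)}F_x$. If the maximum is attained at distance greater than $2R$ from $X$, then $F\le F/2$, so $F=0$. Otherwise $F\le2e^{2R}\|A\|$.
\end{proof}

\subsection{A semiclassical approximation for all input states}

We now impose Assumption~\ref{as:crit}. In the classical flow associated with $\cL_0$, the occupations solve $\dot\nu_y=-\ell\eta_y\nu_y^\ell$, so that
\[
\nu_t(n)_y=n_y\bigl(1+\ell\delta\eta_y\,t\,n_y^\delta\bigr)^{-1/\delta},\qquad n\in[0,\infty)^V .
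\]
The classical amplitude at $x$ is multiplied by
\begin{equation}\label{eq:g}
g_{x,t}(n)=\exp\Bigl(-\int_0^tq_x(\nu_u(n))\,du\Bigr),\qquad
q_x(n)=\tfrac12\ell\eta_xn_x^\delta+i\,\partial_xh(n),
\end{equation}
where $\partial_x=\partial/\partial n_x$. We define
\[
b_{x,t}=g_{x,t}(N)\,a_x .
\]
This operator is supported in $x[2R]$, does not depend on the $\cK_z$, and equals $a_x$ at $t=0$.

\begin{lem}\label{lem:symbol}
Let $b_t$ be $b_{x,t}$ or its adjoint. Uniformly for $0<t\le1$:
\begin{enumerate}
\item[(a)] $\|b_t\|\le C\lambda_t$, and $t\mapsto b_t$ is norm continuous on $(0,1]$.
\item[(b)] $\cL^*(b_t)-\partial_tb_t$ has order $2\delta-1$ on $x[4R]$.
\item[(c)] $\lambda_t^{-1/2}[b_t,L_j]$ has order $\delta-\frac12$ on $x[4R]$. It vanishes for all but boundedly many $j$.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix~\ref{app:symbol}.
\end{proof}

For a word $P$, let $P_t$ be obtained by replacing every $a_y$ by $b_{y,t}$ and every $a_y^\dagger$ by $b_{y,t}^\dagger$, without reordering.

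\begin{thm}[Uniform semiclassical approximation]\label{thm:egorov}
Under Assumptions~\ref{as:gen} and~\ref{as:crit}, for $0<t\le1$,
\begin{equation}\label{eq:egorov}
\|a_x\Gamma_t-\Gamma_tb_{x,t}\|\le C,\qquad\|a_x^\dagger\Gamma_t-\Gamma_tb_{x,t}^\dagger\|\le C.
\end{equation}
For every word $P$ of length $r$,
\begin{equation}\label{eq:egorov-word}
\|P\Gamma_t-\Gamma_tP_t\|\le C_r\lambda_t^{r-1/2}.
\end{equation}
\end{thm}
\begin{proof}
Apply \eqref{eq:stability} with $B_u=b_{t-u}$. By Lemma~\ref{lem:symbol} and \eqref{eq:reg}, both norms in \eqref{eq:egorov} are at most
\[
C\int_0^tu^{-1+\frac1{2\delta}}du+C\Bigl(\int_0^t(t-u)^{-\frac1{2\delta}}u^{-1+\frac1{2\delta}}du\Bigr)^{1/2}.
\]
The second integral is finite and, by scaling, independent of $t$. This proves \eqref{eq:egorov}.

Let $P=c_1\cdots c_r$ and $\Delta_j=c_j\Gamma_t-\Gamma_t(c_j)_t$. Then
\[
P\Gamma_t-\Gamma_tP_t=\sum_{j=1}^rc_1\cdots c_{j-1}\,\Delta_j\,(c_{j+1}\cdots c_r)_t .
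\]
With $Q=c_1\cdots c_{j-1}$, the estimates \eqref{eq:egorov} and \eqref{eq:reg} and Lemma~\ref{lem:symbol}(a) give
\[
\|Q\Delta_j\psi\|^2\le\|\Delta_j\psi\|\,\|Q^\dagger Q\Delta_j\psi\|\le C_r\lambda_t^{2j-1}\|\psi\|^2 .
\]
The last factor in the $j$th summand has norm at most $C_r\lambda_t^{r-j}$, and \eqref{eq:egorov-word} follows.
\end{proof}

\subsection{The initial layer}

The gain of $\lambda_t^{-1/2}$ in \eqref{eq:egorov-word} removes the divergence of Example~\ref{ex:two}. In this subsection and the next, we assume the hypotheses of Theorem~\ref{thm:main} or those of its subcritical case.

\begin{prop}[Replacing interactions by a local channel]\label{prop:layer}
Let $Z\subset V$, $\cL'=\cL-\sum_{z\in Z}\cK_z$ and $0<s\le1$. There are quantum channels $\Theta_\varepsilon$, $0<\varepsilon<s$, acting only on $Z[3R]$, such that
\[
\limsup_{\varepsilon\downarrow0}\|T_s\rho-T'_s\Theta_\varepsilon\rho\|_1\le C|Z|\,s^{1/(4\delta)}\|\rho\|_1,\qquad\rho\in\cT_1 .
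\]
\end{prop}
\begin{proof}
Put $\cK=\sum_{z\in Z}\cK_z$. Expand the $L_{z,j}$ into words, and write each $H_z$ as a sum of terms $cP+\bar cP^\dagger$. Replace every word $P$ by $P_u$. This replacement respects concatenation and adjoints of words. It therefore turns $\cK$ into a bounded Lindblad generator $\widetilde\cK_u$, which is supported in $Z[3R]$ and norm continuous in $u\in(0,1]$.

For a term of the form \eqref{eq:words} and $\rho=\ketbra\psi\phi$, equation \eqref{eq:unravel} gives
\[
P'T'_u(\rho)P^\dagger-T'_u(P'_u\rho P_u^\dagger)
=\mathbb E\Bigl[\ketbra{P'\Gamma'_u\psi}{P\Gamma'_u\phi}-\ketbra{\Gamma'_uP'_u\psi}{\Gamma'_uP_u\phi}\Bigr].
\]
By Theorem~\ref{thm:egorov} for $\cL'$, together with \eqref{eq:reg} and Lemma~\ref{lem:symbol}(a), its trace norm is at most $C\lambda_u^{2\delta-1/2}\|\psi\|\|\phi\|$. The singular value decomposition extends this to all inputs:
\begin{equation}\label{eq:defect}
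\|\cK T'_u-T'_u\widetilde\cK_u\|_{1\to1}\le C|Z|\,u^{-1+1/(4\delta)},\qquad0<u\le1 .
\end{equation}
In the subcritical case, the words in \eqref{eq:words} have total length at most $2\delta-1$. Then \eqref{eq:defect} holds with $\widetilde\cK_u=0$ by \eqref{eq:reg} alone, and no bound on $h$ is used.

Let $\Theta(u)$ solve $\partial_u\Theta(u)=\widetilde\cK_u\Theta(u)$ on $[\varepsilon,s]$ with $\Theta(\varepsilon)=\id$. Each $\Theta(u)$ is a channel on $Z[3R]$. For $u>0$, the map $T_u'$ takes $\cT_1$ into $W^{\infty,1}$, which lies in the domains of both generators. We may therefore differentiate:
\[
\frac d{du}\,T_{s-u}T'_u\Theta(u)\rho=T_{s-u}\bigl(T'_u\widetilde\cK_u-\cK T'_u\bigr)\Theta(u)\rho .
\]
With $\Theta_\varepsilon=\Theta(s)$, contractivity and \eqref{eq:defect} give
\[
\|T_{s-\varepsilon}T'_\varepsilon\rho-T'_s\Theta_\varepsilon\rho\|_1\le C|Z|s^{1/(4\delta)}\|\rho\|_1.
\]
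Finally, $T_{s-\varepsilon}T'_\varepsilon\rho\to T_s\rho$ by strong continuity.
\end{proof}

The channels $\Theta_\varepsilon$ need not converge as $\varepsilon\downarrow0$. Only their support matters below.

\begin{cor}[Locality at short times]\label{cor:short}
If a bounded operator $B$ acts trivially on $x[6R]$, then
\[
\|\nabla_x\tau_s(B)\|\le Cs^{1/(4\delta)}\|B\|,\qquad0<s\le1.
\]
\end{cor}
\begin{proof}
Let $Y=x[4R]$ and $Z=\{z\in Y[3R]:z[R]\not\subset Y\}$. Every $z\in Z$ satisfies $3R<\dist(z,x)\le7R$. Thus $|Z|\le C$ and $x\notin Z[3R]$. Let $\cL'$ and $\Theta_\varepsilon$ be as in Proposition~\ref{prop:layer}. By Lemma~\ref{lem:decouple}, $\tau'_s(B)$ acts trivially on $x$.

Given $\rho\in\cT_1$, put $\tilde\rho=\rho-\ketbra00_x\otimes\tr_x\rho$. Then $\tr_x\Theta_\varepsilon\tilde\rho=0$, so $\tr[B\,T'_s\Theta_\varepsilon\tilde\rho]=0$. Consequently,
\[
\tr[\rho\,\nabla_x\tau_s(B)]=\tr[B\,T_s\tilde\rho]=\tr[B\,(T_s-T'_s\Theta_\varepsilon)\tilde\rho],
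\]
and Proposition~\ref{prop:layer} gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\|A\|=1$ and $t>0$. Take $k$ and $\omega$ from Proposition~\ref{prop:weighted}, and put $\mu_0=1/(k+1)$.

\emph{Dependence on one site.} We first prove
\begin{equation}\label{eq:osc}
\|\nabla_x\tau_t(A)\|\le Ce^{-\mu_0(\dist(x,X)-\omega t)} .
\end{equation}
Put $\zeta=e^{\omega t-\dist(x,X)}$. We may assume $\zeta<1$ and $\dist(x,X)>6R$, since the left side is at most $2$. Let $s=\zeta^{4\delta\mu_0}$. If $t\le s$, Corollary~\ref{cor:short} gives \eqref{eq:osc}. If $t>s$, write
\[
\tau_{t-s}(A)=B+B',\qquad B=\cE_{x[6R]}\tau_{t-s}(A).
\]
Corollary~\ref{cor:short} gives $\|\nabla_x\tau_s(B)\|\le C\zeta^{\mu_0}$. By Lemma~\ref{lem:norm}(a) and Proposition~\ref{prop:weighted}, $\|B'\|_x\le C\zeta$. We have $\langle\phi,\tau_s(B')\psi\rangle=\langle\Gamma_s\phi,B'\Gamma_s\psi\rangle$. Hence Lemma~\ref{lem:norm}(b) with empty words, together with \eqref{eq:reg}, yields
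\[
\|\tau_s(B')\|\le C\lambda_s^{k/2}\zeta=C\zeta^{1-k\mu_0}=C\zeta^{\mu_0}.
\]
This proves \eqref{eq:osc}.

\emph{Commutators.} An operator $B$ supported in $Y$ commutes with $\cE_Y\tau_t(A)$. By \eqref{eq:telescope} and \eqref{eq:osc},
\[
\|[\tau_t(A),B]\|\le2\|B\|\sum_{y\in Y}\|\nabla_y\tau_t(A)\|
\le C\|B\|\min\{|X|,|Y|\}\,e^{\mu_0\omega t-\mu_0\dist(X,Y)/2}.
\]
This gives (i) with $\mu=\mu_0/4$ and $v=4\omega$.

\emph{Deleting one term.} Let $\hat\cL=\cL-\cK_z$ and $\xi=e^{-\mu_0(\dist(z,X)-\omega t)}$. We claim that
\begin{equation}\label{eq:delete}
\|\tau_t(A)-\hat\tau_t(A)\|\le C\xi^{1/2}.
\end{equation}
We may assume $\xi<1$. Put $s=\min\{t,\xi^{4\delta}\}$, and take $\Theta_\varepsilon$ from Proposition~\ref{prop:layer} with $Z=\{z\}$. For $\|\rho\|_1=1$, Duhamel's formula on $[s,t]$ gives
\[
(T_t-\hat T_t)\rho=\int_s^t\hat T_{t-u}\cK_zT_u\rho\,du+\hat T_{t-s}(T_s-\hat T_s\Theta_\varepsilon)\rho+\hat T_t(\Theta_\varepsilon-\id)\rho .
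\]
We pair the three terms with $A$. By \eqref{eq:words} and \eqref{eq:reg}, $\|\cK_zT_u\|_{1\to1}\le C\max\{1,1/u\}$. Since $\tr_{z[R]}\cK_z=0$, the estimate \eqref{eq:osc} for $\hat\cL$ bounds the first contribution by
\[
C\xi\int_s^te^{-\mu_0\omega u}\max\{1,1/u\}\,du\le C\xi\bigl(1+\log(1/\xi)\bigr).
\]
The second is at most $Cs^{1/(4\delta)}\le C\xi$ in the limit $\varepsilon\downarrow0$. Since $\Theta_\varepsilon$ acts on $z[3R]$, the third is at most $2\|(\id-\cE_{z[3R]})\hat\tau_t(A)\|\le C\xi$. This proves \eqref{eq:delete}.

\emph{Comparison of generators.} For (ii) we may assume $r\ge4R$. Delete from $\cL$, one at a time, all $\cK_z$ with $\dist(z,X)>r-4R$. By \eqref{eq:delete}, this changes $\tau_t(A)$ by at most
\[
C\sum_{z:\,\dist(z,X)>r-4R}e^{-\mu_0(\dist(z,X)-\omega t)/2}\le C|X|e^{-\mu(r-vt)}.
\]
The resulting generator satisfies Lemma~\ref{lem:decouple} with $Y=V\setminus X[r-R]$. Its evolution of $A$ therefore equals that of its restriction to $X[r-R]$. The same procedure applied to $\cL'$ leads to the same restricted generator, which proves (ii).

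The bound on $h$ entered only through the constant in \eqref{eq:defect}. This gives the stated dependence of the constants, and also the subcritical case.\qed

\section{Instantaneous signalling above the critical degree}\label{sec:signal}

On the chain $V=\{0,\dots,m\}$, with any coupling $\gamma>0$, consider
\begin{equation}\label{eq:chain}
\cL=-i[H,\cdot]+\sum_{x=0}^m\cL[a_x^\ell],\qquad
H=\gamma\sum_{x=1}^mN_{x-1}^{\ell-1}\,p_x,\qquad p_x=i(a_x^\dagger-a_x).
\end{equation}
The interaction has degree $2\ell-1$. For $\ell=2$ it is the radiation-pressure coupling of optomechanics. Assumption~\ref{as:gen} holds uniformly in $m$, and hence so does the regularization estimate \eqref{eq:reg}. In this section, constants depend on $\ell$ and $\gamma$. For real $\alpha$, let $\sW_\alpha=e^{\alpha(a^\dagger-a)}$ and $\ket\alpha=\sW_\alpha\ket0$.

\begin{thm}[Failure of locality at degree $2\ell-1$]\label{thm:signal}
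Let $A$ be the vacuum projection at site $m$, and let $\sW_\alpha$ act at site $0$. There is a constant $C$, independent of $m$, such that the dynamics \eqref{eq:chain} satisfies
\[
\liminf_{\alpha\to\infty}\|[\tau_t(A),\sW_\alpha]\|\ge1-Ct^{1/(2\ell-2)},\qquad m\ge1,\quad0<t\le1 .
\]
\end{thm}

The following picture motivates the proof. While site $0$ relaxes, $N_0^{\ell-1}$ is of order $1/t$. It therefore displaces site $1$ by an amount of order $\int dt/t\sim\log\alpha$. Site $1$ then displaces site $2$ by $\log\log\alpha$, and so on. To make this rigorous, we use the bounded one-site observables
\[
F_\sigma=\tfrac12(B_\sigma+B_\sigma^\dagger),\qquad B_\sigma=a\,(N+\sigma)^{-1/2},\qquad\sigma\ge1,
\]
which are close to $\1$ far out on the positive real axis of phase space.

\begin{lem}\label{lem:F}
For every $\sigma\ge1$:
\begin{enumerate}
\item[(a)] $\|F_\sigma\|\le1$, $\1-F_\sigma\ge\frac16\1_{\{N\le\sigma\}}$, and $\bra\alpha F_\sigma\ket\alpha\to1$ as $\alpha\to\infty$.
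\item[(b)] $i[p,F_\sigma]\ge c_\sigma(N)$ for a strictly positive function $c_\sigma$. The commutators $[a,F_\sigma]$ and $[a^\dagger,F_\sigma]$ have order $-1$. For real $\theta$, the operator $\sW_\theta^\dagger F_\sigma\sW_\theta-F_\sigma$ is compact.
\item[(c)] $\sigma^{-1}\cL[a^\ell]^*(F_\sigma)$ and $[N^\delta,F_\sigma]$ have order $2\delta-2$, uniformly in $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix~\ref{app:F}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signal}]
Start from $\ket\alpha$ at site $0$ and the vacuum elsewhere. Write $\langle\cdot\rangle_t$ for expectations at time $t$, and $\mathbb P_t$ for the joint law of the occupation numbers at that time. Let $F_{\sigma,x}$ be $F_\sigma$ acting at site $x$.

\emph{Approximate monotonicity.} With terms referring to sites outside the chain omitted,
\[
\cL^*(F_{\sigma,x})=\gamma N_{x-1}^\delta\,i[p_x,F_{\sigma,x}]+\cL[a_x^\ell]^*(F_{\sigma,x})+i\gamma[N_x^\delta,F_{\sigma,x}]\,p_{x+1}.
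\]
By Lemma~\ref{lem:F}(c) and \eqref{eq:reg}, the last two terms have expectations of size at most $C\sigma\lambda_u^{2\delta-2}$ and $C\lambda_u^{2\delta-1}$ at time $u$. Hence there is $C_0$, independent of $\alpha,\sigma,x,m$, such that for $0\le s\le t\le1$,
\begin{equation}\label{eq:mono}
\langle F_{\sigma,x}\rangle_t-\langle F_{\sigma,x}\rangle_s\ge\gamma\int_s^t\langle N_{x-1}^\delta c_\sigma(N_x)\rangle_u\,du-C_0\bigl(\sigma t^{1/\delta}+t^{1/(2\delta)}\bigr).
\end{equation}

We also need the displaced observable $F^\theta=\sW_\theta^\dagger F_{\sigma,x}\sW_\theta$, with $\sW_\theta$ acting at $x$. Since $\sW_\theta$ commutes with $p_x$, the first term of $\cL^*(F^\theta)$ is again nonnegative. The other two terms sum to $\sW_\theta^\dagger P\sW_\theta$, where
\[
P=\cL[(a_x-\theta)^\ell]^*(F_{\sigma,x})+i\gamma\bigl[\bigl((a_x^\dagger-\theta)(a_x-\theta)\bigr)^\delta,F_{\sigma,x}\bigr]p_{x+1}.
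\]
Recall that
\begin{equation}\label{eq:dual}
\cL[L]^*(F)=\tfrac12\bigl(L^\dagger[F,L]+[L^\dagger,F]L\bigr).
\end{equation}
By Lemma~\ref{lem:F}(b), the commutator of $F_\sigma$ with a word of length $j$ has order $j-2$. Since $(a-\theta)^\ell-a^\ell$ has degree at most $\ell-1$, Lemma~\ref{lem:F}(c) shows that $P$ has order $2\delta-1$, with constants depending on $\sigma$ and $\theta$. By \eqref{eq:order}, Jensen's inequality and \eqref{eq:reg},
\[
|\langle\sW_\theta^\dagger P\sW_\theta\rangle_u|\le C_{\sigma,\theta}\bigl\langle\sW_\theta^\dagger(N_x+N_{x+1}+1)^\delta\sW_\theta\bigr\rangle_u^{1-1/(2\delta)}\le C_{\sigma,\theta}\lambda_u^{2\delta-1}.
\]
Here we used that the operator in the middle expectation is a polynomial of degree $2\delta$. For $x\ge1$ we conclude that
\begin{equation}\label{eq:mono-shift}
\langle F^\theta\rangle_u\ge\bra\theta F_\sigma\ket\theta-C_{\sigma,\theta}\,u^{1/(2\delta)},\qquad0\le u\le1 .
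\end{equation}

\emph{Induction along the chain.} We prove for every site $x$ that
\begin{equation}\label{eq:induction}
\limsup_{\alpha\to\infty}\langle\1-F_{\sigma,x}\rangle_t\le C_0\bigl(\sigma t^{1/\delta}+t^{1/(2\delta)}\bigr)\qquad\text{for all }\sigma\ge1,\ 0<t\le1 .
\end{equation}
For $x=0$ this follows from \eqref{eq:mono} with $s=0$ and Lemma~\ref{lem:F}(a). Suppose it holds at $x-1$, and fix $\sigma$, $t$ and $\varepsilon\in(0,1)$.

Choose $\theta$ with $\bra\theta F_\sigma\ket\theta\ge1-\varepsilon$. The operator $F^\theta-F_{\sigma,x}$ is compact on the site $x$ and has norm at most $2$. It is therefore bounded above by $2\cdot\1_{\{N_x\le K\}}+\varepsilon$ for some $K$. Choose $t_1\in(0,t]$ with $(1+C_{\sigma,\theta})t_1^{1/(2\delta)}\le\varepsilon$. Then \eqref{eq:mono-shift} gives, for every $\alpha$,
\begin{equation}\label{eq:direction}
\langle\1-F_{\sigma,x}\rangle_u\le3\varepsilon+2\,\mathbb P_u(N_x\le K),\qquad0<u\le t_1 .
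\end{equation}
Apply the induction hypothesis at time $u$ with the parameter $\varepsilon u^{-1/\delta}\ge1$ in place of $\sigma$. By Lemma~\ref{lem:F}(a),
\begin{equation}\label{eq:prev}
\limsup_{\alpha\to\infty}\mathbb P_u\bigl(N_{x-1}\le\varepsilon u^{-1/\delta}\bigr)\le12C_0\varepsilon,\qquad0<u\le t_1 .
\end{equation}

We claim that for every sufficiently large $\alpha$, some $u\in(0,t_1]$ satisfies $\mathbb P_u(N_x\le K)\le(12C_0+1)\varepsilon$. If this failed along a sequence $\alpha\to\infty$, then \eqref{eq:prev} would give, along that sequence,
\[
\liminf\,\langle N_{x-1}^\delta\1_{\{N_x\le K\}}\rangle_u\ge\varepsilon^{1+\delta}/u,\qquad0<u\le t_1.
\]
By Fatou's lemma, the integrals of these expectations over $(0,t_1]$ would tend to infinity. But \eqref{eq:mono} bounds them uniformly in $\alpha$, because $\|F_\sigma\|\le1$ and $\min_{n\le K}c_\sigma(n)>0$. This proves the claim.

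At the time $u$ just found, \eqref{eq:direction} gives $\langle\1-F_{\sigma,x}\rangle_u\le(24C_0+5)\varepsilon$. Apply \eqref{eq:mono} between $u$ and $t$, let $\alpha\to\infty$, and then let $\varepsilon\downarrow0$. This proves \eqref{eq:induction} at $x$, with the same constant $C_0$.

\emph{The signal.} With $x=m$ and $\sigma=1$, Lemma~\ref{lem:F}(a) and \eqref{eq:induction} give $\limsup_\alpha\langle A\rangle_t\le12C_0t^{1/(2\delta)}$. The vacuum of the chain is stationary, so $\tau_t(A)$ has vacuum expectation $1$. Therefore
\[
\|[\tau_t(A),\sW_\alpha]\|=\|\tau_t(A)-\sW_\alpha^\dagger\tau_t(A)\sW_\alpha\|\ge1-\langle A\rangle_t,
\]
and the theorem follows.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Bose--Hubbard models and cat-qubit arrays}

\begin{cor}\label{cor:models}
Let $\ell\ge2$ and
\begin{align*}
H&=\sum_{\dist(x,y)\le R}\bigl(J_{xy}a_x^\dagger a_y+K_{xy}a_xa_y+\mathrm{h.c.}\bigr)+\sum_x\bigl(f_xa_x+\mathrm{h.c.}\bigr)\\
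&\qquad+\sum_{\dist(x,y)\le R}U_{xy}N_xN_y+\sum_x\mu_xN_x,\\
\cL&=-i[H,\cdot]+\sum_x\Bigl(\eta_x\cL[a_x^\ell-\alpha_x^\ell]+\kappa_x^-\cL[a_x]+\kappa_x^+\cL[a_x^\dagger]+\kappa_x\cL[N_x]\Bigr),
\end{align*}
with real $U_{xy},\mu_x$ and nonnegative rates. Suppose that all parameters are uniformly bounded and that the $\eta_x$ are bounded away from zero. Then the conclusions of Theorem~\ref{thm:main} hold uniformly in the volume. The velocity and the decay rate are independent of $U_{xy}$ and $\mu_x$. For $\ell\ge3$, so is the prefactor.
\end{cor}
\begin{proof}
We have $\cL[a^\ell-c]=\cL[a^\ell]-i[H_c,\cdot]$ with $H_c=(\bar ca^\ell-c(a^\dagger)^\ell)/(2i)$, and $\deg H_c\le\ell\le2\ell-2$. Put the terms with $U_{xy}$ and $\mu_x$ into $h$. Put the remaining Hamiltonian terms and the linear jumps into the $\cK_z$. Then both assumptions hold, and for $\ell\ge3$ we are in the subcritical case.
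\end{proof}

For $\ell=2$ and $\alpha_x=0$, this settles the case left open in \cite{LM}. For $\ell=2$ and $\alpha_x\ne0$, it applies to arrays of cat qubits with linear couplings, Kerr and cross-Kerr terms, thermal noise and dephasing. In such an array, an arbitrary fault at one site has exponentially small influence outside the light cone, however much energy it injects.

The same identity for the shifted jump shows that Theorem~\ref{thm:main} covers every model of \cite[Thm.~5.1]{CGM}. Part (ii) supplies the decay in the distance that is absent from the perturbation bound \cite[Cor.~5.2]{CGM}. Our constants depend on an upper bound for the loss rates, whereas the four-photon estimate of \cite{LM} is uniform in the limit of strong loss.

\subsection{The infinite lattice}

Suppose that terms satisfying Assumptions~\ref{as:gen} and~\ref{as:crit} are given on all of $\mathbb Z^D$. Let $\tau_t^V$ be the dynamics that keeps the loss and dephasing in $V$ and those $h_z,\cK_z$ whose ball of radius $R$ lies in $V$. Let $\mathfrak A$ be the norm closure of $\bigcup_{X\text{ finite}}\cB(\cH_X)$.

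\begin{cor}\label{cor:infinite}
For every $A\in\mathfrak A$, the limit $\tau_t(A)=\lim_{V\uparrow\mathbb Z^D}\tau_t^V(A)$ exists in norm, locally uniformly in $t$. For local $A$, the convergence is exponential in the distance to the boundary of $V$. The maps $\tau_t$ form a semigroup of unital completely positive maps satisfying \eqref{eq:LR}. For every state $\varphi$ on $\mathfrak A$ and every $t>0$, the state $\varphi\circ\tau_t$ is locally normal, and its moments of $N_x+1$ of order $k$ are at most $C_k\lambda_t^{2k}$. Stationary states exist, and all of them are locally normal.
\end{cor}
\begin{proof}
Theorem~\ref{thm:main}(ii) gives the convergence and its rate for local $A$, and contractivity extends the convergence to $\mathfrak A$. Complete positivity, the semigroup law and \eqref{eq:LR} pass to the limit. By \eqref{eq:reg}, $\|\tau_t(\min\{N_x+1,K\}^k)\|\le C_k\lambda_t^{2k}$ for every $K$. This gives the moment bounds. It also shows that, on each finite set, the finite-rank occupation cutoffs have $\varphi\circ\tau_t$-expectation tending to $1$, which is normality. The Markov--Kakutani theorem provides a state fixed by all the commuting maps $\varphi\mapsto\varphi\circ\tau_t$.
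\end{proof}

\section{Conclusion}

With $\ell$-photon loss, polynomial bosonic dynamics up to interaction degree $2\ell-2$ obeys a Lieb--Robinson bound of the same form as a spin system. At degree $2\ell-1$, state-independent locality can fail completely, although Sobolev regularization persists. The threshold is thus determined for every $\ell\ge2$, and the Bose--Hubbard model with two-body loss lies on its local side.

We have not optimized the velocity or the decay rate. The optimality statement concerns the degree of $H_z$, and we make no such claim for $h_z$ or $L_{z,j}$. It remains to treat long-range couplings, to obtain exponential tails uniformly in the strength of the cat-code stabilization, and to determine the energy cost of the signal in Theorem~\ref{thm:signal}.

\appendix

\section{Moment inequality and dilation}\label{app:dil}

We write $(n)_j=n(n-1)\cdots(n-j+1)$.

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
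We follow the computation in \cite[App.~B]{CGM} and keep track of the leading coefficient. Let $X_y$ be $N_y+k$, or $N_y+1$ for the second assertion. The term $h(N)$ and the dephasing annihilate $X_y^k$. Moreover,
\[
\cL[a_y^\ell]^*(X_y^k)=(N_y)_\ell\bigl((X_y-\ell)^k-X_y^k\bigr)\le-\ell kX_y^{k+\delta}+C_kX_y^{k+\delta-1}.
\]
The operator $\cK_z^*(X_y^k)$ vanishes unless $y\in z[R]$. A commutator of polynomials lowers the total degree by two. Thus, by \eqref{eq:dual}, $\cK_z^*(X_y^k)$ is a polynomial on $z[R]$ of degree at most $2k+2\delta-1$. By \eqref{eq:order} it is bounded as a form by $C_k\sum_{y'\in z[R]}X_{y'}^{k+\delta-1/2}$. The weights $e^{-\dist(x,\cdot)}$ are comparable on $z[R]$, and $\ell\ge2$. Hence
\[
\cL^*(M_{x,k})\le\sum_ye^{-\dist(x,y)}\Bigl(-\frac{2k}\Lambda X_y^{k+\delta}+C_kX_y^{k+\delta-1/2}\Bigr)
\le-\frac k\Lambda\sum_ye^{-\dist(x,y)}X_y^{k+\delta}+\omega_k .
\]
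Let $Z_*=\sum_{y\in\mathbb Z^D}e^{-\dist(0,y)}$. By Jensen's inequality, the last sum is at least $Z_*^{-\delta/k}M_{x,k}^{1+\delta/k}$. We may therefore take $c_0=\Lambda^{-1}Z_*^{-\delta}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dil}]
Existence results of this kind are standard \cite{Holevo,MR}. We give a short argument that also yields \eqref{eq:stability}.

\emph{Energy estimate.} Suppose that regular processes $\Xi,f,g_j$ satisfy
\begin{equation}\label{eq:inhom}
d\Xi=(G\Xi+f)\,du+\sum_j(L_j\Xi+g_j)\,dw_j .
\end{equation}
Since $G+G^\dagger+\sum_jL_j^\dagger L_j=0$ on $\cH_\infty$, It\^o's formula gives
\[
\frac d{du}\|\Xi\|^2=2\re\Bigl\langle\Xi,f+\sum_jL_j^\dagger g_j\Bigr\rangle+\sum_j\|g_j\|^2
\]
in $\fH$. Integrating and solving the resulting quadratic inequality for the supremum, we obtain
\begin{equation}\label{eq:energy}
\sup_{u\le t}\|\Xi_u\|\le\|\Xi_0\|+2\int_0^t\Bigl\|f+\sum_jL_j^\dagger g_j\Bigr\|du+\Bigl(\int_0^t\sum_j\|g_j\|^2du\Bigr)^{1/2}.
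\end{equation}
In particular, regular solutions of \eqref{eq:sse} are unique and have constant norm.

\emph{Existence.} Let $\Pi_K$ project onto $S\le K$. Let $\Psi^K$ solve the finite-dimensional equation with coefficients $\Pi_KG\Pi_K$ and $\Pi_KL_j\Pi_K$ and initial value $\Pi_K\psi$. The projection commutes with $M=M_{x,k}\ge\1$, so
\[
\frac d{du}\langle\Psi^K,M\Psi^K\rangle\le\langle\Psi^K,\cL^*(M)\Psi^K\rangle\le\omega_k\langle\Psi^K,M\Psi^K\rangle .
\]
In a fixed finite volume, $M_{x,k}$ and $S^k$ are comparable. Thus all norms $\|S^k\Psi_u^K\|$ are bounded uniformly in $K$, locally uniformly in $u$. The process $\Psi^K$ solves \eqref{eq:inhom} with $f=-(\1-\Pi_K)G\Psi^K$ and $g_j=-(\1-\Pi_K)L_j\Psi^K$. By the uniform bounds, these tend to zero in every weighted norm. Applying \eqref{eq:energy} to differences shows that $\Psi^K$ is Cauchy in $C([0,t];\fH)$. By interpolation it is Cauchy in every weighted norm, and its limit is a regular solution.

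By It\^o's formula, the right side of \eqref{eq:unravel} is a $C^1$ solution of $\dot\rho=\cL\rho$ with values in $W^{\infty,1}$. This space lies in the domain of the generator, so the solution is the semigroup orbit.

\emph{Proof of \eqref{eq:stability}.} The process $\Xi_u=B_u\Gamma_u\psi-\Gamma_uB_0\psi$ is regular and starts at $0$. It solves \eqref{eq:inhom} with
\[
f=(\partial_uB_u+[B_u,G])\Gamma_u\psi,\qquad g_j=[B_u,L_j]\Gamma_u\psi .
\]
Since $[B,G]+\sum_jL_j^\dagger[B,L_j]=\cL^*(B)$, the claim follows from \eqref{eq:energy}.
\end{proof}

\section{Estimates for the classical flow}\label{app:symbol}

\begin{proof}[Proof of Lemma~\ref{lem:symbol}]
Write $\lambda=\lambda_t$, $g=g_{x,t}$, $b=g(N)a_x$ and $\langle n\rangle=\langle n\rangle_{x[4R]}$. Let $e_y$ be the unit vector at $y$.

\emph{Bounds on the multiplier.} Integrating the real part in \eqref{eq:g} and using $t=\lambda^{-2\delta}$ gives
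\begin{equation}\label{eq:g0}
|g(n)|=(1+\ell\delta\eta_xtn_x^\delta)^{-1/(2\delta)}\le\min\{1,\,C\lambda(n_x+\lambda^2)^{-1/2}\}.
\end{equation}
For $u=\vartheta^\delta\le1$, differentiating the formula for $\nu=\nu_u(n)_y$ gives
\[
\nu\le C\vartheta^{-1},\qquad|\partial_y\nu|\le C(1+\vartheta n_y)^{-\delta-1},\qquad|\partial_y^2\nu|\le C\vartheta(1+\vartheta n_y)^{-\delta-2}.
\]
By Assumption~\ref{as:crit}, $q_x$ is a polynomial of degree at most $\delta$, in boundedly many variables and with bounded coefficients. Its derivatives of order $j$, evaluated at $\nu_u(n)$, are therefore at most $C\vartheta^{j-\delta}$. For $j=1,2$, the chain rule yields
\[
\int_0^t\bigl|\partial_y^j[q_x(\nu_u(n))]\bigr|\,du\le C\int_0^{\lambda^{-2}}\frac{\vartheta^{j-1}\,d\vartheta}{(1+\vartheta n_y)^{j+1}}=\frac{C}{j\,(n_y+\lambda^2)^j}.
\]
Consequently,
\begin{equation}\label{eq:gj}
|\partial_y^jg(n)|\le C|g(n)|\,(n_y+\lambda^2)^{-j},\qquad j=1,2 .
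\end{equation}
By \eqref{eq:g0}, $\sqrt{n_x+1}\,|g(n)|\le C\lambda$. Also $\partial_tg=-q_x(\nu_t(n))g$, where $|q_x(\nu_t(n))|\le C\min\{1/t,\langle n\rangle^\delta\}$. This proves (a), and it shows that $b_{t-u}$ is admissible in \eqref{eq:stability}.

\emph{Commutators with letters.} For a letter $c$ at the site $y$,
\[
[b,c]=[g(N),c]\,a_x+g(N)[a_x,c].
\]
The coefficient of $[g(N),c]$ is the amplitude of $c$ times a first difference of $g$ in $n_y$. By \eqref{eq:g0} and \eqref{eq:gj}, $[b,c]$ is therefore a shift whose coefficient is bounded by
\begin{equation}\label{eq:comm}
C\lambda(n_y+\lambda^2)^{-1/2}\le C\min\{1,\ \lambda^{1/2}(n_y+1)^{-1/4}\}.
\end{equation}
It vanishes unless $y\in x[2R]$. By taking adjoints, the same holds for $[b^\dagger,c]$.

By the Leibniz rule, $\lambda^{-1/2}[b,a_y^\ell]$ has order $\delta-\frac12$, and $[b,L_{z,j}]$ has order $\delta-1$. The commutator $[b,N_y]$ vanishes for $y\ne x$. For $y=x$ it equals $b$, whose coefficient is at most $C\lambda^{1/2}(n_x+1)^{1/4}$. Since $\delta\ge1$, this proves (c), and the same argument applies to $b^\dagger$. By \eqref{eq:dual}, the Leibniz rule and the first bound in \eqref{eq:comm}, $\cK_z^*(b)$ has order $2\delta-1$. It vanishes unless $z\in x[3R]$.

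\emph{Cancellation for $\cL_0$.} A computation in the Fock basis gives $\cL_0^*(b)=(\mathcal Ag)(N)a_x$, with
\begin{equation}\label{eq:A}
\begin{aligned}
\mathcal Ag(n)={}&\sum_y\eta_y(n_y)_\ell\bigl[g(n-\ell e_y)-g(n)\bigr]\\
&-\Bigl[\tfrac12\ell\eta_x(n_x)_\delta+\tfrac12\kappa_x+i\bigl(h(n+e_x)-h(n)\bigr)\Bigr]g(n).
\end{aligned}
\end{equation}
Terms with $n_y<\ell$ in the sum are zero. On the other hand, the flow property gives $g_{x,t+u}(n)=g_{x,u}(n)\,g_{x,t}(\nu_u(n))$. Differentiating at $u=0$, we find
\[
\partial_tg=-\sum_y\ell\eta_yn_y^\ell\,\partial_yg-q_xg .
\]
Only $y\in x[2R]$ contribute to these sums. By Taylor's formula and \eqref{eq:gj},
\[
\bigl|(n_y)_\ell[g(n-\ell e_y)-g(n)]+\ell n_y^\ell\,\partial_yg(n)\bigr|\le C(n_y+1)^{\ell-2}.
\]
The square bracket in the second line of \eqref{eq:A} differs from $q_x(n)$ by at most $C\langle n\rangle^{\delta-1}$. Hence $|\mathcal Ag-\partial_tg|\le C\langle n\rangle^{\delta-1}$, so $\cL_0^*(b)-\partial_tb$ has order $2\delta-1$. This proves (b) for $b$, and taking adjoints proves it for $b^\dagger$.
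\end{proof}

\section{The observables $F_\sigma$}\label{app:F}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
Put $f_n=(n+\sigma)^{-1/2}$ and $\beta_n=\sqrt nf_n$. Then $B_\sigma\ket n=\beta_n\ket{n-1}$, and $\beta_n$ increases to $1$.

(a) Clearly $\|F_\sigma\|\le1$, and
\[
\langle\psi,F_\sigma\psi\rangle\le\sum_n\tfrac12(\beta_n+\beta_{n+1})|\psi_n|^2\le\sum_n\beta_{n+1}|\psi_n|^2.
\]
For $n\le\sigma$ we have $\beta_{n+1}\le\sqrt{2/3}<5/6$. For $\alpha>0$, Jensen's inequality gives
\[
\bra\alpha F_\sigma\ket\alpha=\alpha\bra\alpha(N+1+\sigma)^{-1/2}\ket\alpha\ge\alpha(\alpha^2+1+\sigma)^{-1/2}.
\]

(b) We have $[a,B_\sigma^\dagger]\ket n=d_n\ket n$ and $[a,B_\sigma]\ket{n+2}=-o_n\ket n$, where
\[
d_n=f_{n+1}-n(f_n-f_{n+1}),\qquad o_n=\sqrt{(n+1)(n+2)}\,(f_{n+1}-f_{n+2}).
\]
Since $0<f_n-f_{n+1}\le f_{n+1}/(2(n+\sigma))$ and $\sigma\ge1$,
\[
f_{n+1}\ge d_n\ge f_{n+1}\frac{n+\sigma+1}{2(n+\sigma)}\ge\frac{f_n}2,\qquad0\le o_n\le\frac{f_{n+2}}2 .
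\]
In particular, the commutators of $F_\sigma$ with $a$ and $a^\dagger$ have order $-1$. The matrix of $i[p,F_\sigma]=[a-a^\dagger,F_\sigma]$ has diagonal entries $d_n$, and entries $-o_n/2$ at $(n,n+2)$ and $(n+2,n)$. With $o_{-1}=o_{-2}=0$, it is bounded below by the diagonal matrix with entries
\[
d_n-\tfrac12o_n-\tfrac12o_{n-2}\ge\tfrac14(f_n-f_{n+2})=:c_\sigma(n)>0 .
\]
It is compact, being banded with entries that tend to zero. Hence the operator
\[
\sW_\theta^\dagger F_\sigma\sW_\theta-F_\sigma=\int_0^\theta\sW_u^\dagger\,i[p,F_\sigma]\,\sW_u\,du
\]
is compact as well.

(c) The claim for $[N^\delta,F_\sigma]$ follows from $\beta_n\le1$. Write $B_\sigma=g(N)a$ with $g(n)=f_{n+1}$. By the one-site version of \eqref{eq:A}, $\cL[a^\ell]^*(B_\sigma)=\tilde g(N)a$ with
\[
\tilde g(n)=(n)_\ell\,[g(n-\ell)-g(n)]-\tfrac\ell2(n)_\delta\,g(n).
\]
For $n\ge\ell$, uniformly in $\sigma$,
\[
\frac{g(n-\ell)}{g(n)}=1+\frac\ell{2(n+1+\sigma)}+O\bigl((n+1)^{-2}\bigr).
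\]
Using $(n)_\ell=(n)_\delta(n-\delta)$, we obtain
\[
\tilde g(n)=(n)_\delta\,g(n)\Bigl[-\frac\ell2\,\frac{\ell+\sigma}{n+1+\sigma}+O\bigl((n+1)^{-1}\bigr)\Bigr].
\]
For $n<\ell$ we have $|\tilde g(n)|\le Cg(n)$. Since $\sqrt{n+1}\,g(n)\le1$, in both cases $\sqrt{n+1}\,|\tilde g(n)|\le C\sigma(n+1)^{\delta-1}$. Adding the adjoint proves (c).
\end{proof}

\end{document}
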